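\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Centers of vector fields non-resonant at infinity]
{The maximum number of centers of planar polynomial vector fields that are non-resonant at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

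\begin{abstract}
A planar polynomial vector field of degree $n$ is non-resonant at infinity if it has $n+1$ distinct complex critical points at infinity and none of their eigenvalue ratios is rational. For every $n\ge3$ we prove that a real vector field of this kind has at most $[(n^2+1)/2]$ centers, degenerate ones included, and that this bound is attained. This solves the problem of the maximum number of centers in all degrees, under a generic condition on the terms of degree $n$ alone. We also show that such a vector field has a Darboux first integral as soon as it has at least $(n^2-1)/2$ centers, and that it has no limit cycles when the number of its centers is the maximum.
\end{abstract}

\maketitle

\section{Introduction}

The second part of Hilbert's 16th problem concerns the number and position of the limit cycles of a real system
\begin{equation}\label{sys}
\frac{dx}{dt}=P(x,y),\qquad \frac{dy}{dt}=Q(x,y),
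\end{equation}
where $P$ and $Q$ are polynomials of degree at most $n$. Systems with many centers are a main source of limit cycles. For instance, the twenty-five limit cycles of \cite{CHJ} come from a cubic system with five centers. It is therefore natural to ask for the maximum $\mathcal C_n$ of the number $c(X)$ of centers of a vector field $X=(P,Q)$ of degree $n$.

Cima, Gasull and Ma\~nosas proved that the maximum for Hamiltonian vector fields is $[(n^2+1)/2]$, where $[\cdot]$ is the integer part \cite{CGM}, and that
$$
\Big[\frac{n^2+1}{2}\Big]\le \mathcal C_n\le \frac{n^2+n}{2}-1
$$
for $n\ge2$ \cite{CGM2}. The determination of $\mathcal C_n$ for $n\ge4$ is one of the problems in Gasull's list \cite{Gas}. He, Liu and Xiao \cite{HLX} refined the Hamiltonian bound in terms of the infinite critical points. They also asked whether a system with the maximum number of centers has a first integral and no limit cycles, and they proved this for cubic Kolmogorov systems with four centers. For quadratic systems, integrability follows from a single center by Dulac's theorem \cite{Du}.

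We answer both questions in every degree $n\ge3$ under one hypothesis on the homogeneous parts $P_n,Q_n$. Suppose that $V_0=xQ_n-yP_n$ is a product $\ell_0\cdots\ell_n$ of pairwise non-proportional complex linear forms. Then
\begin{equation}\label{char}
\frac{Q_n\,dx-P_n\,dy}{V_0}=\sum_{i=0}^n\lambda_i\frac{d\ell_i}{\ell_i},\qquad \sum_{i=0}^n\lambda_i=1 .
\end{equation}
The {\it characteristic number} $\lambda_i$ is the ratio of the eigenvalues at the infinite critical point $\ell_i=0$. We call $X$ {\it non-resonant at infinity} if $V_0$ has this form and no $\lambda_i$ is rational. Almost every pair $(P_n,Q_n)$ satisfies this condition, and the terms of lower degree are arbitrary.

Our first result is that many centers force integrability. If $X$ is non-resonant at infinity and $c(X)\ge (n^2-1)/2$, then $X$ has a Darboux first integral $\prod f_a^{\beta_a}$ with $\sum\deg f_a=n+1$ (Theorem \ref{thm-int} and Corollary \ref{cor-int}). Our second result is the least upper bound
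$$
c(X)\le\Big[\frac{n^2+1}{2}\Big]
$$
for vector fields non-resonant at infinity (Theorem \ref{thm-num}). Our third result is that, in the case of equality, all centers are elementary and there are no limit cycles (Theorem \ref{thm-dyn}). If only elementary centers are counted, it is enough to exclude finitely many rational values of the $\lambda_i$ in each degree (Proposition \ref{pro-fin}).

These results do not determine $\mathcal C_n$ itself. They show that a vector field with more than $[(n^2+1)/2]$ centers, if there is one, either has a non-elementary complex critical point at infinity, or has both a rational characteristic number and a real saddle at infinity.

The proof of integrability has three steps. First, each center gives a parameter of deformation, and with enough centers $X$ can be deformed without changing its formal type at infinity. Here we use the notion of unfolding of a foliation \cite{Su,GHS,Ma}. Second, we follow this deformation until it degenerates to a Darboux integrable field, and a theorem on rank one local systems \cite{Ar,ACM} produces a pencil of curves. This step is related to Ilyashenko's study of perturbed centers \cite{Il} and to the factorization of holonomy in \cite{CLPT}. Third, we compare the pencil with the position of the centers by reduction modulo a prime $p$, using the invariant curve $X\wedge X^p=0$ studied in \cite{Pe}.

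Section 2 contains the preliminaries. We prove the integrability theorem in Section 3 and the least upper bound in Section 4. Section 5 describes the vector fields that attain the bound.

\section{Preliminaries}

Throughout, $n\ge3$, and $X$ has complex coefficients unless it is said to be real. We work with the form
$$\omega=Q\,dx-P\,dy=\omega_0+\dots+\omega_n,$$
where the coefficients of $\omega_i$ are homogeneous of degree $i$. The degree of a form is that of its coefficients. We write $E=x\partial_x+y\partial_y$, $L_v$ for the Lie derivative, and
$$
\nabla h=\nabla_\omega h=\omega\wedge dh+h\,d\omega=(X(h)-h\dv X)\,dx\wedge dy .
$$
The operator $\nabla_{\omega_n}$ is denoted by $\nabla_0$. Direct calculation gives
\begin{equation}\label{id}
\nabla h=h^2d(\omega/h),\qquad \nabla(\omega(v))=\omega\wedge L_v\omega,\qquad \nabla_{u\omega}(uh)=u^2\nabla_\omega h .
\end{equation}

We always assume that $V_0$ has simple factors and that all $\lambda_i\ne0$, so that $P_n$ and $Q_n$ are coprime. Let $L$ be the line at infinity and $S\subset L$ the set of zeros of $V_0$. We call $\omega$ {\it logarithmic} if $\nabla V=0$ for a polynomial $V$ with leading part $V_0$. In that case $\omega/V$ is closed with simple poles on $\CP^2$, and hence
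\begin{equation}\label{log}
\omega=V\sum_a\beta_a\frac{df_a}{f_a},\qquad V=\prod_af_a,
\end{equation}
with $f_a$ irreducible. Here $\beta_a=\lambda_i$ at each infinite point of $f_a=0$, and $\prod f_a^{\beta_a}$ is a first integral.

We recall some facts on residues \cite[Chapter 5]{GH}. The algebra $\cA=\C[x,y]/(P,Q)$ has dimension $n^2$ and is the product of the local algebras $\cA_q$ of the critical points. Its filtration by degree has successive quotients of dimensions $1,2,\dots,n,\dots,2,1$. The sum ${\rm Res}$ of the local residues defines a nondegenerate pairing ${\rm Res}(fg)$ on $\cA$. The Euler--Jacobi formula says that
\begin{equation}\label{EJ}
{\rm Res}(f)=0\quad\text{if }\deg f\le 2n-3 .
\end{equation}
The {\it socle} of $\cA_q$, that is, the annihilator of its maximal ideal, is a line. If $h$ spans it, then ${\rm Res}(fh)=f(q){\rm Res}(h)$ and ${\rm Res}(h)\neq0$. For a finite set $Z$, we denote by $I_Z(d)$ the space of polynomials of degree at most $d$ vanishing on $Z$.

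Let $\mu_q=\dim\cA_q$, and let $\nu_q$ be the order of vanishing of $X$ at $q$. For real $X$, let $i_q$ be the index, with $i_q=0$ if $q$ is not real. Then $|i_q|\le\nu_q\le\mu_q$, and $i_q\equiv\mu_q \pmod 2$ for real $q$; see \cite{EL} and \cite[Section 2]{HLX}. Define $e(q)=\mu_q-1$ if $q$ is a center, and $e(q)=\mu_q+i_q$ otherwise. Thus $e(q)\ge0$, and $e(q)\ge2$ at a non-elementary center. Let $s_\infty$ and $n_\infty$ be the numbers of real points of $S$ with $\lambda_i<0$ (saddles) and $\lambda_i>0$ (nodes). The Poincar\'e--Hopf theorem gives $\sum i_q=1+s_\infty-n_\infty$. Since $\sum\mu_q=n^2$,
\begin{equation}\label{PH}
2c(X)=n^2+1+s_\infty-n_\infty-\sum_q e(q).
\end{equation}

We call a critical point {\it admissible} if, in formal coordinates centered at it and for some unit $u$, it has one of the following types.
\begin{itemize}
\item[(M)] $\mu_q=1$ and $\omega=u\,dH$.
\item[(N)] $\omega=u\,\big(a(x^2,y)\,d(x^2)+b(x^2,y)\,dy\big)$, with $a(0)=b(0)=0\neq b_y(0)$.
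\item[(T)] $\nu_q\ge3$.
\end{itemize}

\begin{lemma}\label{lem-types}
Every center of a real vector field $X$ is admissible.
\end{lemma}
\begin{proof}
An elementary center has type (M) by the Poincar\'e--Lyapunov theorem. A nilpotent center is orbitally equivalent to a system whose form has linear part $y\,dy$ and is invariant under $x\mapsto-x$ \cite{BM,SZ}. So it has type (N).

It remains to exclude $\nu_q=2$. Take $q=0$. If $xQ_2-yP_2\equiv0$, some orbits tend to $q$. Otherwise this cubic form changes sign, and near $q$ the flow crosses one ray clockwise and the opposite ray counterclockwise. In neither case is $q$ a center.
\end{proof}

To study $\omega$ near $L$, choose complex linear coordinates with $\ell_0=x$, and put $z=1/x$, $t=y/x$. Let $t_1,\dots,t_n$ be the other points of $S$, and set
$$
\cR=\C\Big[t,\prod_{i\ge1}(t-t_i)^{-1}\Big],\quad \cL=\cR((z)),\quad
\alpha=\sum_{i\ge1}\frac{\lambda_i\,dt}{t-t_i},\quad d_kf=df+kf\alpha .
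$$
The elements of $\cL$ are series of homogeneous elements of $\C[x,y,1/V_0]$ of decreasing degrees. We have $\omega_n/V_0=\alpha-dz/z$. Therefore, for $f=f(t)$,
\begin{equation}\label{nab0}
\nabla_0(V_0z^kf)=V_0^2z^k\,d_kf\wedge\frac{dz}{z}.
\end{equation}

\begin{lemma}\label{lem-pol}
Let $\omega$ be non-resonant at infinity.
\begin{itemize}
\item[(a)] Let $h$ be a homogeneous rational function. If $\nabla_0h$ has no pole along $\ell_i=0$, then neither has $h$. If $\nabla_0h=0$, then $h\in\C V_0$.
\item[(b)] If $h\in\cL$ and $\nabla h$ is polynomial, then $h$ is a polynomial. If moreover $\deg\nabla h\le2n$, then $\deg h\le n+1$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $h=V_0z^kf$. By symmetry we may take $i\ge1$. If $h$ has order $a<0$ along $\ell_i=0$, then by \eqref{nab0} so has $\nabla_0h$, because $a-1+k\lambda_i\neq0$. Also, $d_kf=0$ has no nonzero rational solution for $k\ne0$. This proves (a). For (b), apply (a) to the highest non-polynomial component of $h$, and then to its leading component.
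\end{proof}

In particular, a non-resonant $\omega$ is logarithmic if and only if $\nabla$ is not injective on polynomials of degree at most $n+1$. Next fix a complement of $d_k\cR$ in $\cR\,dt$ for each $k\ge1$. Put $\omega^\eps=\sum_k\eps^k\omega_{n-k}$; up to a constant factor, this is the image of $\omega$ under a homothety.

\begin{lemma}\label{lem-nf}
Let $\omega$ be non-resonant at infinity. There are a unique series $w\in z+z^2\cR[[z]]$ and unique forms $\theta_k=\theta_k(\omega)$ in the chosen complements such that
\begin{equation}\label{nf}
\omega=W\Big(\alpha-\frac{dw}{w}+\sum_{k\ge1}w^k\theta_k\Big),\qquad W\in V_0(1+z\cR[[z]]).
\end{equation}
For fixed $\omega_n$, the $\theta_k$ and the coefficients of $w$ and $W$ depend polynomially on $\omega$, and $\theta_k(\omega^\eps)=\eps^k\theta_k(\omega)$.

If $\omega$ is not logarithmic, there is a least $j$ with $\theta_j\neq0$, and $j\le2n$. Moreover there is a polynomial $V_1$ with leading part $V_0$ such that the leading part of $\nabla V_1$ is
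\begin{equation}\label{R}
R=V_0^2z^j\,\theta\wedge\frac{dz}{z},\qquad \theta\equiv-j\theta_j \pmod{d_j\cR}.
\end{equation}
\end{lemma}
\begin{proof}
We have $\omega/\omega(E)=\alpha-dz/z+\sum_{k\ge1}z^ka_k$ with $a_k\in\cR\,dt$. Passing to the coordinate $z(1+fz^k)$ adds $d_kf$ to $a_k$ and leaves the earlier terms unchanged. Since $d_k$ is injective, we obtain \eqref{nf} recursively, each step being a fixed linear operation. This proves the first part.

If all $\theta_k$ vanish, then $\nabla W=0$, and $W$ is a polynomial by Lemma \ref{lem-pol}. Otherwise \eqref{id} shows that $\nabla W$ has leading part $-jV_0^2z^j\theta_j\wedge dz/z$. By Lemma \ref{lem-pol}(a), the first $j$ components of $W$ are polynomials. Their sum $V_1$ satisfies \eqref{R} by \eqref{nab0}. Finally, $R$ is a nonzero polynomial form of degree $2n-j$, so $j\le 2n$.
\end{proof}

A translation by $v$ adds $L_v\omega_n$ to $\omega_{n-1}$, and $v\mapsto L_v\omega_n$ is injective because $P_n,Q_n$ are coprime. Fix a complement of its image, and call $\omega$ {\it centered} if $\omega_{n-1}$ lies in this complement. Each form has exactly one centered translate. For centered $\omega$, let $\cY(\omega)$ be the affine algebraic set of centered forms with the same $\omega_n$ and the same $\theta_k$ for all $k$.

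The last preliminary result is a known theorem, stated in terms of differential forms.

\begin{lemma}\label{lem-ACM}
Let $\Theta=\sum b_a\,df_a/f_a$, where the $f_a$ are distinct irreducible polynomials and some $b_a\notin\Q$. Let $M=\C^2\setminus\{\prod f_a=0\}$. Suppose that $\gamma$ is a regular algebraic $1$-form on $M$ with $d\gamma+\Theta\wedge\gamma=0$, which is not of the form $dg+g\Theta$ with $g$ regular on $M$. Then there are rational functions $\rho,r,f$ on $\C^2$, with $\rho$ nonconstant and $r\neq0$, and rational $1$-forms $\alpha_0,\xi$ on $\CP^1$, with $\alpha_0$ having simple poles, such that
$$
\Theta=\rho^*\alpha_0+\frac{dr}{r},\qquad r\gamma=\rho^*\xi+df+f\rho^*\alpha_0 .
$$
\end{lemma}
\begin{proof}
The connection $d+\Theta$ has regular singularities, and its monodromy character $\chi$ has infinite order. By Deligne's comparison theorem \cite{De}, $\gamma$ defines a nonzero class in $H^1(M,\chi)$. Let $k$ be the dimension of this space.

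By \cite[Theorem 1]{ACM}, which completes \cite{Ar}, each irreducible component of the set of characters with $\dim H^1\ge k$ is either an isolated torsion point or the pull-back of a component of the corresponding set of an orbifold curve, under a surjective morphism $\rho$ from $M$. The second case applies to $\chi$, and the curve is rational because $M$ is. The pull-back on $H^1$ is injective, since $\pi_1(M)$ maps onto a subgroup of finite index. It is therefore bijective. Now remove the orbifold points and their fibers, and apply the Riemann--Hilbert correspondence and the comparison theorem \cite{De}.
\end{proof}

\section{Integrability of vector fields with many centers}

We say that a finite set $Z$ is {\it independent} if $\dim I_Z(n-1)=\binom{n+1}{2}-|Z|$. The main result of this section holds over $\C$.

\begin{theorem}\label{thm-int}
Let $X$ have degree $n\ge3$ and be non-resonant at infinity. If $X$ has an independent set $Z$ of admissible critical points with $|Z|\ge(n^2-1)/2$, then $X$ is logarithmic.
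\end{theorem}

For real centers the independence is automatic.

\begin{corollary}\label{cor-int}
Let $X$ be real, of degree $n\ge 3$, and non-resonant at infinity. If $c(X)\ge(n^2-1)/2$, then $X$ is logarithmic.
\end{corollary}
\begin{proof}
By Lemma \ref{lem-types}, it suffices to show that the set $Z$ of centers is independent. Suppose that $\sum_{q\in Z}c_qg(q)=0$ for all $g$ of degree at most $n-1$, with $c_q$ real. This functional equals ${\rm Res}(fg)$, where $f\in\cA$ is a sum of socle elements. We have $f(q)=c_q\det DX(q)$ at an elementary center, and $f(q)=0$ at the other centers.

By \eqref{EJ} and a count of dimensions, the orthogonal complement in $\cA$ of the polynomials of degree at most $n-1$ consists of those of degree at most $n-2$. So we may take $\deg f\le n-2$ and $g=f$. We obtain $\sum c_q^2\det DX(q)=0$, and hence $c_q=0$ at every elementary center. By \eqref{PH} there are at most $(n+3)/2\le n$ other centers, and any $n$ points are independent. Thus all $c_q$ vanish.
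\end{proof}

\subsection{Deformations produced by the centers}

A form $\omega(\tau)+h(\tau)\,d\tau$ in the variables $x,y,\tau$ is Frobenius integrable if and only if
\begin{equation}\label{unf}
\omega(\tau)\wedge\partial_\tau\omega(\tau)=\nabla_{\omega(\tau)}h(\tau).
\end{equation}
It is then called an {\it unfolding} of $\omega(0)$.

\begin{lemma}\label{lem-loc}
At an admissible point $q$, the form $\omega$ has a formal unfolding $\sigma_q(\tau)+g_q(\tau)\,d\tau$ such that $g_q(0)$ spans the socle of $\cA_q$. Moreover $\sigma_q(\tau)$ has a critical point $q(\tau)$ with $q(0)=q$. Over $\C((\tau))$, this point has type {\rm(T)} if $q$ has, and type {\rm(M)} otherwise.
\end{lemma}
\begin{proof}
In type (M), take $u(dH+d\tau)$.

In type (N), replace $x^2$ by $x^2+\tau$, so that $g_q(0)=ua$. The maximal ideal is $(x,b)$, and $(P,Q)=(xa,b)$. Since $q$ is isolated, $a\notin(b)$, and so $a$ spans the socle. Define $q(\tau)$ by $x=0$, $b(\tau,y)=0$. There $a\neq0$, again because $q$ is isolated. Hence $\mu_{q(\tau)}=1$, and $\sigma_q(\tau)$ is a unit times the pull-back of a nonsingular form. So $q(\tau)$ has type (M).

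In type (T) we use a special case of Mattei's construction \cite{Ma}. Let $\cB$ be the ring of series $\sum_{k\ge0}f_k$, where $f_k\in\C[x^{\pm1},y^{\pm1}]$ is homogeneous of degree $k$. Let $\cB_1$ and $\cB_2$ be the subrings in which only $x$, respectively only $y$, occurs in denominators. Then $\cB=\cB_1+\cB_2$ and $\cB_1\cap\cB_2=\C[[x,y]]$. Vector fields whose coefficients have order at least $1$ split in the same way.

One such field is $Y=X/(xy)$. It satisfies $\omega(Y)=0$ and $L_Y\omega\in\cB\,\omega$, so its formal flow $\Psi$ multiplies $\omega$ by a unit of $\cB[[\tau]]$. Order by order in $\tau$, we can write $\Psi\circ\Psi_2=\Psi_1$, where $\Psi_i$ is generated by vector fields of order at least $1$ over $\cB_i$. In the same way we find units $U_i\in1+\tau\cB_i[[\tau]]$ with $U_1\Psi_1^*\omega=U_2\Psi_2^*\omega$, the pull-backs being taken in the three variables $x,y,\tau$. This common form is an unfolding with coefficients in $\C[[x,y,\tau]]$, of order at least $3$ in $x,y$.

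Here $g_q(0)=\omega(Y_1)=\omega(Y_2)$, where $Y=Y_1-Y_2$ is the splitting of $Y$. The fields $xY_1=X/y+xY_2$ and $yY_2=yY_1-X/x$ have no denominators, so $xg_q(0)$ and $yg_q(0)$ lie in $(P,Q)$. Suppose that $g_q(0)=\omega(v)$ for a formal vector field $v$. Then $x(Y_1-v)=f_1X$ and $y(Y_2-v)=f_2X$ with $f_i\in\C[[x,y]]$. This gives $yf_1-xf_2=1$, which is impossible.
\end{proof}

Now let $\omega$ be non-resonant at infinity, let $Z$ be a set of admissible points, and let $\tau=(\tau_q)_{q\in Z}$.

\begin{lemma}\label{lem-glob}
There is a form $\omega(\tau)$ with coefficients in $\C[x,y][[\tau]]$ and $\omega(0)=\omega$ such that, for each $q\in Z$, the following hold.
\begin{itemize}
\item[(a)] Formally at $q$ we have $\omega(\tau)=u_q\Phi_q^*\sigma_q(\tau_q)$, where the unit $u_q$ and the change of coordinates $\Phi_q$ are trivial at $\tau=0$.
\item[(b)] There is $h_q\in\C[x,y][[\tau]]$ with $\omega(\tau)\wedge\partial_{\tau_q}\omega(\tau)=\nabla_{\omega(\tau)}h_q$, and the class of $h_q(0)$ in $\cA$ spans the socle of $\cA_q$.
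\end{itemize}
\end{lemma}
\begin{proof}
We introduce the variables one at a time. Let $\tau_q$ be the new variable, denote its derivative by a dot, and abbreviate $\omega(\tau)$ to $\omega$. Define local data $h'=u_q\Phi_q^*g_q$ and $\eta'=u_q\Phi_q^*\dot\sigma_q$ at $q$, and $h'=\eta'=0$ at all other critical points. Then $\omega\wedge\eta'=\nabla h'$.

The quotient by $(P,Q)$ is the product of its local factors. So there is a global $h$ congruent to each $h'$ modulo $(P,Q)$. The coefficient of $\nabla h$ lies in $(P,Q)$ locally, hence globally, and we can write $\nabla h=\omega\wedge\eta$ with a global form $\eta$. Locally, $h=h'+\omega(v)$ for a vector field $v$, and \eqref{id} gives $\eta=\eta'+L_v\omega+g\omega$ for a function $g$. We impose
$$
\dot\omega=\eta,\qquad \dot\Phi=d\Phi(v),\qquad \dot u=v(u)+gu,
$$
the last two equations at every point of $Z$. These equations preserve (a). They can be solved order by order in $\tau_q$. Indeed, $P,Q$ is a regular sequence, so the choices of $h,\eta,v,g$ made at one order lift to the next.

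In $\cL[[\tau]]$ the function $\omega(E)$ is invertible. By \eqref{id}, $\dot\omega-L_{v_\infty}\omega$ is a multiple of $\omega$ for $v_\infty=hE/\omega(E)$. Integrating at each step, we get $\omega(\tau)=U\Phi^*\omega(0)$ with a unit $U$ and a formal change of coordinates $\Phi$ over $\cL[[\tau]]$. Differentiating this identity in any $\tau_q$ gives the equation in (b), with $h_q\in\cL[[\tau]]$. At $\tau=0$, the function $h_q$ equals the $h$ chosen above. Lemma \ref{lem-pol}(b), applied successively to the coefficients of $h_q$ in $\tau$, shows that they are polynomials.
\end{proof}

The form $\omega(\tau)$ has unbounded degree in $x,y$. The next result shows that few equations on $\tau$ suffice to bring the degree back to $n$.

\begin{proposition}\label{pro-K}
One can choose $\omega(\tau)$ so that it has degree $n$ and constant characteristic numbers on an irreducible formal subvariety $\cK\subset(\C^Z,0)$ with
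$$\dim\cK\ge|Z|-\tbinom{n-2}{2}.$$
Let $\cK_0\subset\cK$ be the locus where the $n-2$ cross-ratios of the infinite critical points keep their initial values.
\begin{itemize}
\item[(i)] If $Z'\subset Z$ and $\tau_q=0$ on $\cK$ for all $q\notin Z'$, then
$$\dim\cK_0\le|Z'|-\tbinom{n-1}{2}+\dim I_{Z'}(n-3).$$
\item[(ii)] If $\omega$ is centered and $|Z|>\binom{n-1}{2}$, then $\dim\cY(\omega)>0$.
\end{itemize}
\end{proposition}
\begin{proof}
Consider three spaces of polynomial $1$-forms: the space $\cF$ of forms of degree at most $n$; the space $\mathcal U$ of forms $L_v\omega+g\omega$ with $v,g$ polynomial; and the space $\mathcal O$ of forms $\eta$ such that $\deg(\omega\wedge\eta-\nabla h)\le2n$ for some polynomial $h$. Clearly $\cF+\mathcal U\subset\mathcal O$.

Suppose that $\eta\in\mathcal O$ and that $\deg(h-\omega(v))\le n+1$ for some $v$. Then $\omega\wedge(\eta-L_v\omega)$ has degree at most $2n$. As $P_n,Q_n$ are coprime, we can lower the degree of $\eta-L_v\omega$ to $n$ by subtracting a multiple of $\omega$. Thus $\eta\in\cF+\mathcal U$. The polynomials of degree at most $n+1$ have codimension $\binom{n-2}{2}$ in $\cA$. Therefore
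$$
\mathcal O=\cF\oplus\mathcal U'\oplus\mathcal N,\qquad \mathcal U'\subset\mathcal U,\quad \dim\mathcal N\le\tbinom{n-2}{2}.
$$

Fix also a complement of $\mathcal O$ among all polynomial $1$-forms. Changing coordinates and multiplying by units, order by order in $\tau$, we remove the $\mathcal U'$-component of $\omega(\tau)$. This preserves the conclusions of Lemma \ref{lem-glob}. Let $\cK$ be an irreducible component of the zero set of the $\mathcal N$-component. It has the stated dimension.

Take a formal arc $\tau(s)$ in $\cK$. Along it, \eqref{unf} holds with $h=\sum\tau_q'(s)h_q$. Write $\omega(s)=\sum s^b\omega^{(b)}$ and $h=\sum s^bh^{(b)}$, and assume that $\omega^{(0)},\dots,\omega^{(b-1)}\in\cF$. By Lemma \ref{lem-pol}(b), $h^{(0)},\dots,h^{(b-2)}$ have degree at most $n+1$. The coefficient of $s^{b-1}$ in \eqref{unf} then shows that $b\,\omega\wedge\omega^{(b)}-\nabla h^{(b-1)}$ has degree at most $2n$. So $\omega^{(b)}\in\mathcal O$, and hence $\omega^{(b)}\in\cF$. It follows that $\deg\omega(s)=n$ and $\deg h\le n+1$.

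Let $h_{n+1}$ be the part of degree $n+1$ of $h$. The top degree part of \eqref{unf}, divided by $V_0^2$ and contracted with $E$, reads
\begin{equation}\label{top}
\partial_s(\omega_n/V_0)=d(h_{n+1}/V_0).
\end{equation}
Taking residues, we see that the $\lambda_i$ are constant. Since the arc was arbitrary, the first assertion follows.

Now let $\tau(s)=s^a\bar\tau+\cdots$, with $\bar\tau\ne0$, be an arc in $\cK_0$. After a linear change of coordinates and multiplication by a scalar, both depending on $s$, the part $\omega_n$ is constant. By \eqref{top}, $h_{n+1}$ is then a multiple of $V_0=\omega_n(E)$. Replacing $\omega(s)$ by $\omega(s)^{\eps(s)}$ for a suitable $\eps(s)$, we get $\deg h\le n$. If $\omega$ is centered, a further translation makes $\omega(s)$ centered and keeps $\deg h\le n$. All these changes are trivial modulo $s^a$. So $h=as^{a-1}\bar h+\cdots$, with
$$\deg \bar h\le n,\qquad \bar h\equiv\sum_q\bar\tau_qh_q(0)\not\equiv0\pmod{(P,Q)}.$$

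By \eqref{EJ}, $\sum_q\bar\tau_q\,{\rm Res}(h_q(0))\,g(q)=0$ whenever $\deg g\le n-3$. In case (i), these equations define a subspace of $\C^{Z'}$ of dimension $|Z'|-\binom{n-1}{2}+\dim I_{Z'}(n-3)$. It contains the tangent direction of every arc in $\cK_0$, which proves (i).

In case (ii) such an arc exists, because $\dim\cK_0\ge\dim\cK-(n-2)>0$. The modified arc $\omega(s)$ is nonconstant, since $\nabla\bar h\neq0$. The field $hE/\omega(E)$ is of the form $O(z^2)\partial_z$, and its flow carries $\omega$ to a multiple of $\omega(s)$. By the uniqueness in Lemma \ref{lem-nf}, all $\theta_k(\omega(s))$ are constant. Thus $\cY(\omega)$ contains a nonconstant arc.
\end{proof}

\subsection{Degeneration to a logarithmic vector field}

\begin{proposition}\label{pro-pencil}
Let $\omega$ be centered, non-resonant at infinity and not logarithmic. Suppose that $\dim\cY(\omega)>0$, and let $j,\theta$ be as in Lemma \ref{lem-nf}. Then there are a map $\rho:L\to\CP^1$ of degree $\delta\ge2$, rational functions $r\ne0$ and $f$ on $L$, and rational $1$-forms $\alpha_0,\xi$ on $\CP^1$, with $\alpha_0$ having simple poles, such that
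\begin{equation}\label{pull}
j\alpha=\rho^*\alpha_0+\frac{dr}{r},\qquad r\theta=\rho^*\xi+df+f\rho^*\alpha_0 .
\end{equation}
The set $B$ of poles of $\alpha_0$ whose residue is not rational satisfies $|B|\ge2$ and $\rho^{-1}(B)=S$.
\end{proposition}
\begin{proof}
{\bf Step 1.} Take an unbounded branch of an algebraic curve in $\cY(\omega)$, parametrized by Laurent series in $s$. After replacing $s$ by a power of $s$, we can rescale the branch by some $\eps=s^a$, with $a>0$, so that it becomes a power series $\omega(s)$ with $\omega_*:=\omega(0)\ne\omega_n$. Since $\omega_*$ is centered, it is not a translate of $\omega_n$. By Lemma \ref{lem-nf},
$$
\omega(s)=W(s)\Big(\alpha-\frac{dw(s)}{w(s)}+\eps^jw(s)^j\theta_j+O(\eps^{j+1})\Big).
$$
Thus $\nabla_{\omega(s)}W(s)\equiv0$ modulo $\eps^j$. Applying Lemma \ref{lem-pol}(b) to successive coefficients in $s$, we obtain $W(s)=V(s)+\eps^jU(s)$ with $V(s)$ polynomial.

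Put $V=V(0)$, $w=w(0)$ and $u=U(0)/V$. The form $\omega_*$ is logarithmic, and
$$
\Omega:=\frac{\omega_*}{V}=\alpha-\frac{dw}{w}=\sum_a\beta_a\frac{df_a}{f_a},\qquad\beta_a\notin\Q .
$$
The coefficient of $\eps^j$ in $\nabla_{\omega(s)}V(s)=V(s)^2d(\omega(s)/V(s))$ is $V^2\Xi$, where $\Xi=d(u\Omega+w^j\theta_j)$. Hence $V^2\Xi$ is polynomial.

Let $D=d+j\Omega\wedge$. We have $D(w^j\theta_j)=0$. Therefore the form $\gamma=Du+jw^j\theta_j$, whose coefficients lie in $\cL$, satisfies
\begin{equation}\label{gam}
D\gamma=0,\qquad \Omega\wedge\gamma=-\Xi,\qquad d\gamma=j\Xi .
\end{equation}
It is not $D$-exact over $\cL$. Indeed, if $w^j\theta_j=D(\sum g_kw^k)$ with $g_k\in\cR$, then $\theta_j=d_jg_j$, which is false.

{\bf Step 2.} We claim that $\Gamma=V^2\gamma$ is polynomial. Let $X_*$ be the vector field of $\omega_*$ and $\kappa$ its divergence, so that $X_*(V)=\kappa V$. By \eqref{gam}, $V\gamma(X_*)$ is a polynomial. Hence $\Gamma(X_*)$ and
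$$
L_{X_*}\Gamma-2\kappa\Gamma=V^2\big(j\,i_{X_*}\Xi+d(\gamma(X_*))\big)
$$
are polynomial.

Let $X_n=(P_n,Q_n)$ and $\kappa_0=\dv X_n$. Suppose that $\Gamma'$ is the highest non-polynomial component of $\Gamma$, with a pole along $\ell_i=0$. Then $\Gamma'(X_n)$ and $(L_{X_n}-2\kappa_0)\Gamma'$ are polynomial. Since $X_n$ does not vanish identically on this line, we can write $\Gamma'=\Gamma''+\phi\,\omega_n$, where $\Gamma''$ and $\phi$ are homogeneous and rational, and $\Gamma''$ has no pole along the line. Then
$$(L_{X_n}-2\kappa_0)(\phi\,\omega_n)=(X_n(\phi)-\kappa_0\phi)\,\omega_n$$
has no pole along it. By Lemma \ref{lem-pol}(a), neither has $\phi$. This contradiction proves the claim.

{\bf Step 3.} Apply Lemma \ref{lem-ACM} to $\Theta=j\Omega$ and $\gamma$. We get
$$
j\Omega=\rho^*\alpha_0+\frac{d\tilde r}{\tilde r},\qquad \tilde r\gamma=\rho^*\xi+d\tilde f+\tilde f\rho^*\alpha_0 ,
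$$
where $\rho$ defines a pencil of curves of some degree $\delta$ in $\CP^2$. The residue of $j\Omega$ along $L$ is $-j$. Comparing residues, we see that the projective curve $V=0$ is the union of the members of the pencil over $B$. The residues of $\alpha_0$ have sum zero, so $|B|\ge2$.

Every base point of the pencil is therefore a singular point of $V=0$. Since $V_0$ has simple factors, no base point lies on $L$. Thus $\rho|_L$ has degree $\delta$, and the preimage of $B$ in $L$ is $S$. If $\delta=1$, then $V=0$ consists of concurrent lines, and $\omega_*$ is a translate of $\omega_n$. So $\delta\ge2$.

Finally, $r_1=\tilde rw^j$ is a unit of $\C(t)[[z]]$, and for some $g\in\C(t)((z))$ we have
$$
j\alpha=\rho^*\alpha_0+\frac{dr_1}{r_1},\qquad jr_1\theta_j-\rho^*\xi=dg+g\rho^*\alpha_0 .
$$
The $dz$-component of the second identity shows that $g$ has no pole at $z=0$. Restrict both identities to $L$. Since $\theta\equiv-j\theta_j$ modulo $d_j\cR$, we obtain \eqref{pull} after changing the sign of $\xi$.
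\end{proof}

\subsection{Reduction modulo a prime}

In characteristic $p$, the $p$-th iterate $X^p$ of the derivation $X$ is again a derivation. We use the following consequence of the Jacobson and Hochschild formulas (see \cite[Section 5]{Ka}). If a module $\mathfrak g$ of derivations is closed under brackets, then
$$(f_1Y_1+f_2Y_2)^p\equiv f_1^pY_1^p+f_2^pY_2^p\pmod{\mathfrak g}\qquad\text{for }Y_1,Y_2\in\mathfrak g .$$

\begin{lemma}\label{lem-p}
Let $X$ be defined over a ring $\Lambda\subset\C$. Suppose that the origin has type {\rm(T)}, or has type {\rm(M)} with $\det DX(0)$ invertible in $\Lambda$. Then $\omega(X^p)\in(x^p,y^p)$ after any reduction of $\Lambda$ to a field of characteristic $p$.
\end{lemma}
\begin{proof}
In type (T), the coefficients of $X^p$ have order at least $2p+1$, and the claim is clear.

In type (M) we first construct $\omega(\tau)=\sum\omega^{(b)}\tau^b/b!$, with $\omega^{(0)}=\omega$ and all $\omega^{(b)}$ defined over $\Lambda[[x,y]]$, satisfying \eqref{unf} with $h=1$. Suppose that the terms with $b\le m$ are known and that
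$$
d\omega(\tau)-\omega(\tau)\wedge\partial_\tau\omega(\tau)\equiv\Theta_m\frac{\tau^m}{m!}\pmod{\tau^{m+1}} .
$$
The form $\Theta_m$ is defined over $\Lambda$, and we must solve $\omega\wedge\omega^{(m+1)}=\Theta_m$. Since $(P,Q)=(x,y)$ in $\Lambda[[x,y]]$, it suffices to show that $\Theta_m(0)=0$.

We check this over $\C$. Suppose that $\omega(\tau)\equiv u\,dH$ modulo $\tau^b$, where $1\le b\le m$. Define the next coefficient of $H$ by $u\,\partial_\tau H\equiv1$. Then \eqref{unf} gives $\partial_\tau(\omega(\tau)\wedge dH)\equiv0$ modulo $\tau^b$, so the relation $\omega(\tau)\equiv u\,dH$ extends to the next order. By induction it holds modulo $\tau^{m+1}$. Hence, modulo $\tau^{m+1}$, the form $d\omega(\tau)$ vanishes at the zero of $\omega(\tau)$. This gives $\Theta_m(0)=0$.

Write $\omega(\tau)=Q\,dx-P\,dy$. On the ring of series with divided powers of $\tau$, the derivations $Y_1=\partial_x-Q\partial_\tau$ and $Y_2=\partial_y+P\partial_\tau$ commute. They are annihilated by $\omega(\tau)+d\tau$, and $X=PY_1+QY_2$. Modulo $p$ we therefore have $X^p\equiv P^pY_1^p+Q^pY_2^p$ modulo $Y_1,Y_2$. Apply $\omega(\tau)+d\tau$ and put $\tau=0$. The result is $\omega(X^p)\in(P^p,Q^p)=(x^p,y^p)$.
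\end{proof}

\begin{proposition}\label{pro-fiber}
In the situation of Proposition \ref{pro-pencil}, let $Z'$ be a set of critical points of types {\rm(M)} and {\rm(T)}, and put $k=\dim I_{Z'}(n-2)-\dim I_{Z'}(n-3)$. Then there is $v\in\CP^1$ with $|B\cup\{v\}|\ge3$ and $|\rho^{-1}(v)|\le k$.
\end{proposition}
\begin{proof}
Suppose the contrary. Then every fiber of $\rho$ has more than $k$ points, except possibly those over $B$ when $|B|=2$. The equation
\begin{equation}\label{base}
dg_0+g_0\alpha_0=\xi
\end{equation}
has no rational solution. Indeed, by \eqref{pull} a solution would give $\theta=d_jg$ with $g$ rational, and such a $g$ necessarily lies in $\cR$. Fix an effective divisor $\mathcal D$ on $\CP^1$ that bounds both the poles of $\xi$ and the image under $\rho$ of $(n+1)S+(r)_\infty+(f)_\infty$, where $(\cdot)_\infty$ is the polar divisor.

All these data are defined over a finitely generated ring $\Lambda$. After enlarging it, every reduction preserves the Hilbert function of $Z'$, the ramification of $\rho$, the distinctness of the points involved, and the absence of solutions of \eqref{base} with poles bounded by $\mathcal D$. As $\lambda_1\notin\Q$, Chebotarev's theorem gives a reduction $\Lambda\to\overline{\F}_p$, with $p>\max(3n,\delta)$, in which $\lambda_1\notin\F_p$. (If $\lambda_1$ is transcendental, first specialize it to an irrational algebraic number.) We work in this reduction. Then $d_i$ is injective on rational functions whenever $p\nmid i$.

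{\bf Step 1.} Let $\Delta=\omega(X^p)$. Since $[X,X^p]=0$, identity \eqref{id} gives $\nabla\Delta=0$. The degree of $\Delta$ is at most $N=p(n-1)+n+1$, and its part of degree $N$ is $\omega_n(X_n^p)$.

This part is nonzero. Otherwise the $p$-th power of $Y=(t-t_1)\partial_t+a(t)z\partial_z$, where $a\,dt=(t-t_1)\alpha$, would be proportional to $Y$, because $Y$ is proportional to $X_n$. Evaluating on $t$ would give $Y^p=Y$, and then evaluating on $z$ would give $\lambda_1^p=\lambda_1$.

By \eqref{nab0}, the leading part of $\Delta$ is thus $V_0\psi^p$, for a nonzero homogeneous polynomial $\psi$ of degree $n-1$. We have $\nabla(\Delta-\psi^pV_1)=-\psi^p\nabla V_1$. By the injectivity of $d_1,\dots,d_{j-1}$, the polynomial $\Delta-\psi^pV_1$ has degree $N-j$, and its leading part $u$ satisfies
\begin{equation}\label{u}
\nabla_0u=-\psi^pR .
\end{equation}

{\bf Step 2.} Every polynomial can be written uniquely as $\sum_{0\le a,b<p}x^ay^bG_{ab}^p$. It lies in the ideal $J^{[p]}$, generated by the $p$-th powers of the elements of an ideal $J$, exactly when all $G_{ab}\in J$. By Lemma \ref{lem-p}, all $\Delta_{ab}$ vanish on $Z'$.

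Let $\cI$ be the homogeneous ideal of leading parts of polynomials vanishing on $Z'$, so that $\dim\cI_{n-2}=k$. Only leading parts of the $\Delta_{ab}$ contribute to the components of $\Delta$ of degree greater than $N-p$. So these components lie in $\cI^{[p]}$. It follows that $\psi\in\cI_{n-1}$ and $u\in\cI^{[p]}$.

Multiplication by any nonzero linear form maps $\cI_{n-2}$ injectively to $\cI_{n-1}$. By Kronecker's normal form for pencils of linear maps \cite[Chapter XII]{Gan}, there are homogeneous polynomials $G_l$ and integers $e_l\ge0$ such that
$$
\cI_{n-1}=\bigoplus_lG_l\mathcal H_{e_l},\qquad \cI_{n-2}=\bigoplus_lG_l\mathcal H_{e_l-1},\qquad \sum_le_l=k .
$$
Here $\mathcal H_e$ is the space of homogeneous polynomials of degree $e$. For a homogeneous polynomial whose degree lies in $[p(n-1),pn)$, all $G_{ab}$ have degree $n-2$ or $n-1$. In these degrees, each element of $\cI^{[p]}$ is therefore uniquely a sum $\sum G_l^pu_l$.

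Write $x^nu=\sum G_l^pu_l$ and $\psi=\sum G_l\psi_l$. The operator $x^{n+1}\nabla_0x^{-n}$ has polynomial coefficients and commutes with multiplication by $p$-th powers. Multiply \eqref{u} by $x^{n+1}$ and use the uniqueness just noted. We get $\nabla_0(x^{-n}u_l)=-\psi_l^pR$ for each $l$. Choose $l$ with $\psi_l\ne0$. By \eqref{nab0} and \eqref{R}, the rational function
$$
g=-\frac{x^{j-n}u_l}{V_0\psi_l^p}
$$
on $L$ solves $d_jg=\theta$. Away from the at most $k$ zeros of $\psi_l$, its poles are bounded by $(n+1)S$.

{\bf Step 3.} By \eqref{pull}, $g_1=rg-f$ solves the pull-back of \eqref{base} by $\rho$. Its trace under $\rho$, divided by $\delta$, is a solution $g_0$ of \eqref{base}. The injectivity of $d_j$ gives $g_1=\rho^*g_0$. Hence the pole of $g_0$ is bounded by $\mathcal D$ at every point whose fiber has more than $k$ points.

If $|B|=2$, the two residues of $\alpha_0$ on $B$ have their sum in $\F_p$. By \eqref{pull} and $\lambda_1\notin\F_p$, neither lies in $\F_p$. So at these two points, \eqref{base} bounds the pole of $g_0$ by that of $\xi$. In all cases the poles of $g_0$ are bounded by $\mathcal D$, a contradiction.
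\end{proof}

\subsection{Proof of the integrability theorem}

\begin{proof}[Proof of Theorem \ref{thm-int}]
Suppose that $(\omega,Z)$ is a counterexample. Let $Z'\subset Z$ consist of the points of types (M) and (T), and put
$$b=|Z\setminus Z'|,\qquad u=\dim I_{Z'}(n-3).$$
Among counterexamples with the same $n$ and $|Z|$, choose one with $b$ minimal, and then with $u$ minimal.

Take $\cK$ from Proposition \ref{pro-K}. The algebraic closure of the field of fractions of its coordinate ring is isomorphic to $\C$. Through such an isomorphism, the generic point of $\cK$ gives a complex form $\tilde\omega$ that is non-resonant at infinity. By Lemmas \ref{lem-loc} and \ref{lem-glob}, it has a set $\tilde Z$ of admissible points that specializes to $Z$.

Ranks of matrices do not decrease on passing to the generic point. Hence $\tilde Z$ is independent and $\tilde\omega$ is not logarithmic, so we have another counterexample. The minimality of $b$ forces $\tau_q=0$ on $\cK$ for $q\notin Z'$. The minimality of $u$ gives $\dim I_{\tilde Z'}(n-3)=u$.

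Let $T$ be the transcendence degree over $\Q$ of the cross-ratios of the infinite critical points of $\tilde\omega$. By Proposition \ref{pro-K}(i),
\begin{equation}\label{T1}
T\ge\dim\cK-\dim\cK_0\ge n-2+b-u .
\end{equation}

Translate $\tilde\omega$ so that it is centered. Since $|\tilde Z|>\binom{n-1}{2}$, Propositions \ref{pro-K}(ii), \ref{pro-pencil} and \ref{pro-fiber} apply to it. They give a map $\rho$ of degree $\delta\ge2$ and a set $B'=B\cup\{v\}$ of $m\ge3$ points, such that $|\rho^{-1}(B)|=n+1$ and
$$1\le|\rho^{-1}(v)|\le k=\dim I_{\tilde Z'}(n-2)-u .$$
In particular,
\begin{equation}\label{T2}
n+1\le(m-1)\delta+k .
\end{equation}

The ramification of $\rho$ over $B'$ is at least $m\delta-(n+1+k)$. By the Riemann--Hurwitz formula, $\rho$ has at most $2\delta-2-m\delta+n+1+k$ critical values outside $B'$. Normalize three points of $B'$ to be $0,1,\infty$. Up to a M\"obius transformation of $L$, the map $\rho$ is defined over the algebraic closure of the field generated by $B'$ and the critical values. Therefore
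$$
T\le(m-3)+(2\delta-2-m\delta+n+1+k)=n-2+k-(m-2)(\delta-1).
$$
Together with \eqref{T1}, this gives $u\ge b+(m-2)(\delta-1)-k$.

The leading parts of degree $n-2$ of polynomials vanishing on $\tilde Z'$ form a space of dimension $k\ge1$. So those of degree $n-1$ form a space of dimension at least $k+1$. Since $\tilde Z'$ is independent,
$$
\tbinom{n+1}{2}-|Z|=\dim I_{\tilde Z'}(n-1)-b\ge u+2k+1-b\ge(m-2)(\delta-1)+k+1 .
$$
Double this inequality and use \eqref{T2}. We obtain
$$
n^2-1-2|Z|\ge(m-3)(\delta-2)+k\ge1 ,
$$
which contradicts $|Z|\ge(n^2-1)/2$.
\end{proof}

\section{The number of centers of vector fields non-resonant at infinity}

\begin{theorem}\label{thm-num}
Let $X$ be a real polynomial vector field of degree $n\ge3$ that is non-resonant at infinity. Then
$$c(X)\le\Big[\frac{n^2+1}{2}\Big].$$
For every $n\ge3$, this bound is attained by a vector field non-resonant at infinity.
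\end{theorem}

By Corollary \ref{cor-int}, only logarithmic vector fields remain to be considered. Their invariant curves may have arbitrary singularities, so we need the following estimate.

\begin{lemma}\label{lem-fg}
Let $X$ be real and logarithmic, as in \eqref{log}. Suppose that $V=fg$, and that $\beta_a/\beta_b$ is not a positive real number whenever $f_a\mid f$ and $f_b\mid g$. Then
$$\sum_{f(q)=g(q)=0}e(q)\ge\deg f\cdot\deg g .$$
\end{lemma}
\begin{proof}
The curves $f=0$ and $g=0$ do not meet at infinity. By B\'ezout's theorem, it suffices to prove that $e(q)\ge I_q$, where $I_q$ is their intersection number at $q$. Write $\omega=g\eta_f+f\eta_g$, where $\eta_f=f\sum_{f_a\mid f}\beta_a\,df_a/f_a$ and $\eta_g$ is defined likewise. Put $\eta_f\wedge\eta_g=K\,dx\wedge dy$.

If $K(q)\neq0$, then two smooth branches $f_a=0$ and $f_b=0$ cross transversally at $q$. So $I_q=\mu_q=1$, and the ratio of the eigenvalues at $q$ is $-\beta_a/\beta_b$. Thus $q$ is neither a real saddle nor a center, and $e(q)\ge1$.

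Suppose that $K(q)=0$. Up to sign, $K$ is the determinant of a matrix expressing $P,Q$ in terms of $f,g$. By the transformation law for residues and local duality \cite[Chapter 5]{GH}, multiplication by $K$ embeds $\mathcal O_q/(f,g)$ in $\cA_q$, where $\mathcal O_q$ is the local ring at $q$. Hence
$$\mu_q-I_q=\dim\mathcal O_q/(P,Q,K)\ge\nu_q .$$
Since $e(q)\ge\mu_q-\nu_q$, we again get $e(q)\ge I_q$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm-num}]
We may assume that $X$ is logarithmic. Let $f$ be the product of those $f_a$ for which $\beta_a$ is real and negative, and let $d=\deg f$. Then $s_\infty\le d$. Also $d\le n$, because $\sum\lambda_i=1$. Lemma \ref{lem-fg} gives $\sum e(q)\ge d(n+1-d)$. By \eqref{PH},
\begin{equation}\label{final}
2c(X)\le n^2+1-n_\infty-d(n-d)\le n^2+1 .
\end{equation}
This is the required bound.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm-num}]
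We put irrational exponents on an arrangement of the kind used in \cite{HLX}.

For $n=2m-1$, take the ellipses $f_a=4^ax^2+4^{-a}y^2-1$, $1\le a\le m$. Any two meet transversally in four real points, and no three meet. By Euler's formula, their complement has $2m(m-1)+1=(n^2+1)/2$ bounded components. For $n=2m$, add a general line through the origin. This creates $2m-1$ further bounded components, for a total of $n^2/2$.

In both cases the curves have $n+1$ distinct complex points at infinity. Choose positive irrational numbers $\beta_a$ with $\sum\beta_a\deg f_a=1$, and define $X$ by \eqref{log}. Then $X$ has degree $n$ and is non-resonant at infinity. In each bounded component, the first integral $\prod|f_a|^{\beta_a}$ attains a maximum. This maximum is an isolated critical point of $X$, and hence a center.
\end{proof}

{\bf Remark 4.1.} If all infinite critical points are elementary and $s_\infty=0$, the bound follows from \eqref{PH} alone, whether or not the $\lambda_i$ are rational. With Theorem \ref{thm-num}, this justifies the description of the remaining cases given in the introduction.

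\section{Dynamics of vector fields with the maximum number of centers}

\begin{theorem}\label{thm-dyn}
Let $X$ be a real polynomial vector field of degree $n\ge3$ that is non-resonant at infinity and has $[(n^2+1)/2]$ centers. Then the following hold.
\begin{itemize}
\item[(i)] $X$ has the form \eqref{log} with real exponents $\beta_a$. So $H=\prod|f_a|^{\beta_a}$ is a first integral on $\mathbb R^2\setminus\{V=0\}$.
\item[(ii)] All centers of $X$ are elementary.
\item[(iii)] $X$ has no limit cycles.
\end{itemize}
\end{theorem}
\begin{proof}
By Corollary \ref{cor-int}, $X$ is logarithmic, and we may take $V$ real. Since $2c(X)\ge n^2$, inequality \eqref{final} gives $d=0$ or $d=n$.

If $d=0$, then $\sum e(q)\le1$ by \eqref{PH}, which proves (ii). If some $\beta_a$ were not real, we could apply Lemma \ref{lem-fg} to the product of the $f_a$ with ${\rm Im}\,\beta_a>0$. This would give $\sum e(q)\ge n$, a contradiction.

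If $d=n$, then $V=fg$, where $g$ is a real invariant line. Its exponent is real and positive because $\sum\lambda_i=1$, so (i) holds and $n_\infty=1$. By \eqref{PH}, $\sum e(q)\le n$. By Lemma \ref{lem-fg}, the points on the line already contribute $n$. No center lies on an invariant line, so $e(q)=0$ at every center. This proves (ii).

For (iii), suppose that $\Gamma$ is a limit cycle. If $V\neq0$ on $\Gamma$, then $H$ is constant on the open set of orbits spiralling to $\Gamma$. This is impossible, since $dH=H\omega/V$. Otherwise $\Gamma$ lies in the curve $V=0$. It contains no critical point, so exactly one $f_a$ vanishes on it. Then $H$ or $1/H$ extends continuously by zero to $\Gamma$. This function is a positive constant on each nearby orbit outside $V=0$, so no such orbit tends to $\Gamma$, a contradiction.
\end{proof}

For elementary centers, the hypothesis at infinity can be weakened to a Zariski open condition.

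\begin{proposition}\label{pro-fin}
For each $n\ge3$ there is a finite set $E_n\subset\Q$ with the following property. If only elementary centers are counted, then Corollary \ref{cor-int} and Theorems \ref{thm-num} and \ref{thm-dyn} hold for every real $X$ such that $V_0$ has simple factors and no $\lambda_i$ lies in $E_n$.
\end{proposition}
\begin{proof}
Consider the complex vector fields for which $V_0$ has simple factors, which are not logarithmic, and which have an independent set of at least $(n^2-1)/2$ points of type (M). They form a constructible set, because type (M) is defined by $\mu_q=1$ together with the vanishing of the trace and of the focal values.

By Theorem \ref{thm-int}, this set is covered by the countably many closed subsets on which some $\lambda_i$ equals a given rational number. An irreducible complex variety is not a countable union of proper closed subsets. So finitely many of these subsets cover it. Let $E_n$ consist of the corresponding numbers and $0$. The proofs of the three statements use non-resonance only through Theorem \ref{thm-int} and the condition $\lambda_i\ne0$, so they apply unchanged.
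\end{proof}

\end{document}
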